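# The sharp isoperimetric constant for nonsingular forms of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_F$ be the volume of the real region $|F(x)|\le1$, where $F$ is a form of degree $d$ in $n$ variables with discriminant $D_F\ne0$. We prove that the supremum of $|D_F|^{1/(d(d-1)^{n-1})}V_F$ tends to an explicit limit as $d\to\infty$, and that the regions of nearly extremal forms approach ellipsoids. The limit is $2\pi$ for binary forms, as Bean conjectured, and $8\pi e/3$ for ternary forms. We also show that the best bound for $V_F$ over integer forms converges as $d\to\infty$.

## 1. Introduction

Let $F$ be a form of degree $d$ in $n\ge2$ variables, and write
$$K_F=\{x\in\mathbb R^n:|F(x)|\le1\},\qquad V_F=\operatorname{vol}K_F .$$
The region $|F(x)|\le h$ has volume $V_Fh^{n/d}$, so $V_F$ is the constant in the expected number of its lattice points. For an irreducible binary form of degree at least three with integer coefficients, Thue [15] proved that these points are finite in number. Mahler [14] proved that the expected count is asymptotically correct.

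Bean [1, 2] showed that $V_F\le 3B(\frac13,\frac13)$ for all such binary forms. He deduced this from an isoperimetric inequality between area and discriminant. He conjectured that the extremal form in each degree has equally spaced real zero lines, and that the best constants decrease to $2\pi$; see also [3, 12]. Bean and Thunder [4] extended the inequality to products of linear forms in $n$ variables, and Thunder [16] extended Mahler's theorem to such products. These arguments rest on the factorization of $F$. When $n\ge3$, a product of several linear forms is singular, so they do not apply to a general form.

We treat all nonsingular forms and find the exact constant in large degree. Let $b_n$ be the volume of the unit ball $B\subset\mathbb R^n$, and put
$$I_n=\frac{n-1}2\int_0^1s^{n-2}\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]\,ds,$$
$$L_n=b_n\exp\Big(\frac n2\Big(I_n+\frac12+\frac13+\dots+\frac1n\Big)\Big).$$
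Thus
$$L_2=2\pi,\qquad L_3=\frac{8\pi e}3,\qquad L_4=2\pi^2e^{3/2}.$$
Unless otherwise indicated, $C$, $c$ and implied constants depend only on $n$.

**Theorem 1.** *If $F$ has integer coefficients, non-zero discriminant and degree $d>n^2$, then*
$$V_F\le L_n\Big(1+\frac{C\log d}d\Big).$$
*As $d\to\infty$, the supremum of $V_F$ over these forms converges to*
$$\Lambda_n=\sup_G\ \operatorname{vol}\{x\in\mathbb R^n:\max_i|G_i(x)|\le1\}.$$
*Here $G$ runs over all systems of $n$ integer forms of equal positive degree with no common zero in $\mathbb C^n\setminus\{0\}$. In particular $2^n\le\Lambda_n\le L_n$.*

The hypothesis on the discriminant cannot be replaced by finiteness of $V_F$. For a positive integer $T$, the form
$$(x_1^2+x_2^2+x_3^2-Tx_4^2)^2+x_4^4$$
is positive definite. Its region contains all points with $\frac14\le x_4\le\frac12$ and $|x_1^2+x_2^2+x_3^2-Tx_4^2|\le\frac12$, so its volume is at least $c\sqrt T$. Its powers have the same region.

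The bound in Theorem 1 comes from a sharp inequality for complex forms. That inequality is our main result, and it is stated in the next section.

## 2. The main ideas

The discriminant is the integer polynomial in the coefficients of $F$ defined by
$$\operatorname{Res}(\partial_1F,\dots,\partial_nF)=d^{\,((d-1)^n-(-1)^n)/d}\,D_F; \tag{1}$$
see [13, Ch. 13]. It vanishes exactly when $F$ is singular. The quantity
$$Q(F)=|D_F|^{1/(d(d-1)^{n-1})}\,V_F$$
is invariant under $\mathrm{GL}_n(\mathbb R)$ and under multiplication of $F$ by a non-zero complex number. For $n=2$ it is the quantity studied by Bean. Let $M_{n,d}$ be its supremum over the nonsingular complex forms of degree $d$.

**Theorem 2.** *For $d>n^2$ the number $M_{n,d}$ is finite, and*
$$M_{n,d}=L_n\Big(1+O\Big(\frac{\log d}d\Big)\Big).$$
*If the degrees of $F_j$ tend to infinity and $Q(F_j)\to L_n$, then there are $A_j\in\mathrm{GL}_n(\mathbb R)$ such that the symmetric difference of $A_jK_{F_j}$ and $B$ has volume tending to $0$.*

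The proof has three parts.

First, we replace the roots of a binary form by the gradient of $F$. A formula of DeMarco and Rumely expresses $D_F$ through the Monge–Ampère energy of $\log\max_i|\partial_iF|$ (§3).

Second, we bound real volume sharply in terms of energy (§4). For $n=2$ this is essentially the Lebedev–Milin inequality. In general we obtain it from an inequality for Gram determinants of forms of degree $k$, whose case $k=1$ is Blaschke's inequality for moments of inertia.

Third, we pay for the passage from $F$ to its gradient. The cost is governed by the entropy of the distribution of directions in $K_F$, which is large when $K_F$ has long thin parts. We show that, after a linear change of variables, large entropy forces a proportional loss in the sharp inequality (§5). For $d>n^2$ this loss exceeds the cost (§6).

## 3. Energy and resultants

Let $S$ be the unit sphere of $\mathbb R^n$ and $\sigma$ its invariant probability measure. Let $B_{\mathbb C}$ and $S_{\mathbb C}$ be the unit ball and sphere of $\mathbb C^n$.

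Let $\mathcal P$ be the set of continuous plurisubharmonic functions $\psi:\mathbb C^n\setminus\{0\}\to\mathbb R$ satisfying $\psi(\lambda z)=\psi(z)+\log|\lambda|$. Set $\psi(0)=-\infty$ and $\Omega_\psi=\{\psi\le0\}$. The *energy* of $\psi$ is
$$E(\psi)=\frac1n\sum_{j=0}^{n-1}\int_{\mathbb P^{n-1}}(\psi-\log|z|)\,(dd^c\psi)^j\wedge(dd^c\log|z|)^{n-1-j},$$
where each measure has mass one. The energy is increasing in $\psi$, and $E(\psi+a)=E(\psi)+a$.

Let $N_k=\binom{k+n-1}{n-1}$. For a compact set $X$ in $\mathbb R^n$ or $\mathbb C^n$, let $\Gamma_k(X)$ be the Gram determinant of the $N_k$ monomials of degree $k$, taken with respect to the corresponding Lebesgue measure on $X$. We use four known facts.

**(E1)** (DeMarco–Rumely [10, Cor. 1.3 and Prop. 3.1].) Let $G_1,\dots,G_n$ be forms of degree $m$ with no non-trivial common zero, and put $\psi_G=\frac1m\log\max_i|G_i|$. Then
$$E(\psi_G)=\frac{\log|\operatorname{Res}G|}{nm^n}-\frac12\sum_{j=2}^n\frac1j .$$

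**(E2)** (Berman–Boucksom [6].) For $\psi\in\mathcal P$,
$$\lim_{k\to\infty}\frac1{2kN_k}\log\frac{\Gamma_k(\Omega_\psi)}{\Gamma_k(B_{\mathbb C})}=-E(\psi).$$
On forms of degree $k$, the supremum norm and the $L^2$ norm over $\Omega_\psi$ agree up to a factor $e^{o(k)}$.

**(E3)** (Berman [5, Cor. 2], for the bundle $\mathcal O(k+n)$ on $\mathbb P^{n-1}$.) For $\psi\in\mathcal P$ and $k\ge0$,
$$\Gamma_k(\Omega_\psi)\le\Gamma_k(B_{\mathbb C})\,e^{-2(k+n)N_kE(\psi)}.$$
Berman states this for smooth, positively curved weights. It extends to $\mathcal P$ by uniform approximation.

**(E4)** (See Donaldson [11].) Let $k\ge1$, let $P$ be an invertible $N_k\times N_k$ matrix, and let $P(z)$ denote its product with the vector of monomials of degree $k$. Then
$$E\Big(\frac1k\log|P(z)|\Big)\ge\frac{\log|\det P|}{kN_k}-C_k .$$
Indeed, write $|P(z)|=|e^{\Lambda}v(z)|$, where $\Lambda$ is real and diagonal and $v$ is a basis of forms with $|v(z)|=|z|^k$. The energy of $\frac1k\log|e^{t\Lambda}v|$ is convex in $t$. At $t=0$ it has value $0$ and derivative $\operatorname{tr}\Lambda/(kN_k)$.

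The constant $I_n$ comes from the *Lie norm*
$$\|z\|_L=\max\{|(\xi+i\eta)\cdot z|:\ \xi,\eta\in\mathbb R^n\text{ orthonormal}\}.$$
It satisfies $|z|\le\|z\|_L\le\sqrt2|z|$. Every form $p$ satisfies
$$\sup_{\|z\|_L\le1}|p(z)|=\sup_B|p|. \tag{2}$$
To see this, choose $\xi,\eta$ with $z$ in their complex span, and use $(\xi\pm i\eta)\cdot z$ as coordinates on that span. If $\|z\|_L\le1$, then $z$ lies in the unit bidisc. The distinguished boundary of this bidisc consists of unimodular multiples of real unit vectors, so (2) follows from the maximum principle.

**Lemma 1.** *We have*
$$\lim_{k\to\infty}\frac1{2kN_k}\log\frac{\Gamma_k(B)}{\Gamma_k(B_{\mathbb C})}=-\frac{I_n}2\qquad\text{and}\qquad E(\log\|\cdot\|_L)\ge\frac{I_n}2 .$$

*Proof.* The space of forms of degree $k$ is the sum of the spaces $(z\cdot z)^j\mathcal H_{k-2j}$, where $\mathcal H_l$ consists of the harmonic forms of degree $l$. The sum is orthogonal both on $S$ and on $S_{\mathbb C}$.

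Consider the Fischer norm, for which the monomials are orthogonal and $\|z^a\|^2=a!$. With $(x)_k$ denoting the rising factorial, its square is $(n)_k$ times the mean square on $S_{\mathbb C}$. On the $j$th summand it is also $2^kj!\,(n/2)_{k-j}$ times the mean square on $S$. This is classical for $j=0$, and follows in general because multiplication by $z\cdot z$ is adjoint to the Laplacian.

On the $j$th summand, the ratio of the squared $L^2$ norms over $B$ and $B_{\mathbb C}$ is therefore $k^{O(1)}2^{-k}\binom kj$. Counted with multiplicity, the numbers $s=(k-2j)/k$ have limiting density $(n-1)s^{n-2}$ on $[0,1]$. Stirling's formula gives the first assertion.

By rotation invariance, $\sup_S|p|^2\le N_k\int|p|^2d\sigma$ for forms $p$ of degree $k$. Hence (2) gives
$$\Gamma_k(\{\|z\|_L\le1\})\le k^{O(N_k)}\Gamma_k(B).$$
The second assertion follows from (E2). ∎

## 4. The sharp inequality

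For $\psi\in\mathcal P$, the body $\Omega_\psi\cap\mathbb R^n$ has volume $b_n\int e^{-n\psi}d\sigma$. Define
$$\operatorname{Def}(\psi)=\frac{nI_n}2-nE(\psi)-\log\int_Se^{-n\psi}\,d\sigma .$$

**Proposition 1.** (a) *$\operatorname{Def}(\psi)\ge0$ for every $\psi\in\mathcal P$.*

(b) *Suppose that $\psi_j\in\mathcal P$, that $\psi_j\le0$ on $S$, that $\operatorname{Def}(\psi_j)\to0$, and that $e^{-n\psi_j}\to f$ in $L^1(\sigma)$. Then $f=\chi^{-n/2}$ almost everywhere, for a positive definite quadratic form $\chi$.*

We work in an affine chart. For $N\ge1$ and $k\ge0$ put
$$\alpha=k+\frac{N+1}2,\quad q=\frac{N+1}{2\alpha},\quad w=\binom{N+k}N,\quad\beta=\frac wq,\quad w_j=\binom{N-1+k-j}{N-1}$$
for $0\le j\le k$, and put $w_{k+1}=0$. Among the monomials of degree at most $k$ in $N$ variables, each variable has average exponent $k/(N+1)$. Therefore
$$\sum_jw_j=w,\qquad\sum_j(2j+1)w_j=\beta=\sum_j\frac{2(k-j)+N}N\,w_j . \tag{3}$$

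Write $g_0(y)=(1+|y|^2)^{-\alpha}$, both for $y\in\mathbb R^N$ and for $y\in\mathbb R$. On $\mathbb R$, let $f_0$ be the probability density proportional to $g_0^q$. It does not depend on $k$. Let $\pi_0,\dots,\pi_k$ be the orthonormal polynomials for $g_0$ on $\mathbb R$. We claim that
$$\sum_jw_j\pi_j^2\,g_0=wf_0 . \tag{4}$$

Write $y=(x,t)\in\mathbb R^{N-1}\times\mathbb R$ and $\rho=(1+|x|^2)^{1/2}$. Since $\pi_j$ has the parity of $j$, the function $\rho^j\pi_j(t/\rho)$ is a polynomial in $y$ of degree $j$. Multiply it by each of the $w_j$ members of an orthonormal basis of the polynomials in $x$ of degree at most $k-j$, for the weight $\rho^{2j+1-2\alpha}$. As $j$ varies, the products form an orthonormal basis of the polynomials of degree at most $k$ in $L^2(\mathbb R^N,g_0)$.

Under homogenization, this inner product becomes the rotation-invariant one on the sphere $S^N$. So the sum of the squares of the basis, multiplied by $g_0$, is proportional to $(1+|y|^2)^{-(N+1)/2}$. Pushing this identity of densities forward by $(x,t)\mapsto t/\rho$ gives (4).

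Call a function *admissible* if it is continuous and lies between two positive multiples of $g_0$. For admissible $g$ on $\mathbb R$, let $\tau_j(g)$ be the minimum of $\int p^2g$ over monic polynomials $p$ of degree $j$. Let $T$ be the increasing map which carries $f_0$ to the probability density proportional to $g^q$. Comparing tails gives $1+|T(t)|\asymp1+|t|$, so $\log T'$ is bounded. Put
$$\gamma(s,t)=\log\frac{T(t)-T(s)}{t-s}-\frac1{t-s}\int_s^t\log T' .$$
This function is bounded, and it is non-negative by Jensen's inequality. Finally put
$$J=\iint\gamma(s,t)f_0(s)f_0(t)\,ds\,dt,\qquad\varepsilon=q\max\Big\{0,\ \frac{N+k}NJ-\sup\gamma\Big\}. \tag{5}$$

The next lemma adapts the transport proof of the one-dimensional logarithmic Hardy–Littlewood–Sobolev inequality by Blanchet, Calvez and Carrillo [7].

**Lemma 2.** *For admissible $g$ on $\mathbb R$,*
$$\prod_{j=0}^k\Big(\frac{\tau_j(g)}{\tau_j(g_0)}\Big)^{w_j}\ge\Big(e^{\varepsilon}\,\frac{\int g^q}{\int g_0^q}\Big)^\beta .$$

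*Proof.* By (3) we may assume $\int g^q=\int g_0^q$. For $1\le r\le k+1$, Heine's formula reads
$$\Delta_r(g):=\prod_{j<r}\tau_j(g)=\frac1{r!}\int_{\mathbb R^r}\prod_{i<j}(t_i-t_j)^2\prod_ig(t_i)\,dt .$$
Let $\mathbb E_r$ denote expectation for the probability density proportional to this integrand with $g=g_0$. Its one-point function is $\delta_r=\sum_{j<r}\pi_j^2g_0$. Its two-point function is $\delta_r(s)\delta_r(t)-K_r(s,t)^2$, where $K_r$ is the kernel of an orthogonal projection of rank $r$.

Let $U'=\log T'$. Substitute $T(t_i)$ for $t_i$ in Heine's formula, and use $g(T)T'=g_0\,(T')^{1-1/q}$. Jensen's inequality gives
$$\log\frac{\Delta_r(g)}{\Delta_r(g_0)}\ge\mathbb E_r\Big[\sum_{i\ne j}\gamma(t_i,t_j)+\sum_{i\ne j}\frac{U(t_i)-U(t_j)}{t_i-t_j}+\Big(1-\frac1q\Big)\sum_iU'(t_i)\Big].$$
Integration by parts gives
$$\mathbb E_r\Big[\sum_{i\ne j}\frac{U(t_i)-U(t_j)}{t_i-t_j}+\sum_i\Big(U'+U\frac{g_0'}{g_0}\Big)(t_i)\Big]=0 .$$
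The boundary terms vanish because $U$ grows at most linearly and $2k+1<2\alpha$. Since $qg_0'/g_0=f_0'/f_0$, we obtain
$$\log\frac{\Delta_r(g)}{\Delta_r(g_0)}\ge\mathbb E_r\sum_{i\ne j}\gamma(t_i,t_j)-\frac1q\int(Uf_0)'\,\frac{\delta_r}{f_0}.$$

Multiply by $c_r=w_{r-1}-w_r\ge0$ and sum over $r$. The left side becomes the logarithm of the product in the lemma. By (4) we have $\sum c_r\delta_r=wf_0$, so the last terms sum to a multiple of $\int(Uf_0)'=0$.

The remaining sum is non-negative. It is also at least
$$\iint\gamma(s,t)\sum_rc_r\delta_r(s)\delta_r(t)\,ds\,dt-w\sup\gamma,$$
because $\iint K_r^2=r$ and $\sum rc_r=w$. The functions $\delta_r$ increase with $r$, and $\sum c_r=w_0$. So Chebyshev's sum inequality gives
$$\sum_rc_r\delta_r(s)\delta_r(t)\ge\frac{w^2}{w_0}f_0(s)f_0(t).$$
As $w/w_0=(N+k)/N$, the remaining sum is at least $\beta\varepsilon$. ∎

For admissible $g$ on $\mathbb R^N$, let $\Gamma_{N,k}(g)$ be the Gram determinant in $L^2(g)$ of the monomials of degree at most $k$. Let $\tau_j(x)$, $J(x)$ and $\varepsilon(x)$ be the quantities defined above for the function $g(x,\cdot)$.

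**Lemma 3.** *For admissible $g$ on $\mathbb R^N$,*
$$\frac{\Gamma_{N,k}(g)}{\Gamma_{N,k}(g_0)}\ge\bigg(\frac{\int e^{\varepsilon(x)}g(x,t)^q\,dx\,dt}{\int_{\mathbb R^N}g_0^q}\bigg)^\beta .$$

*Proof.* We use induction on $N$, dropping the factor $e^\varepsilon\ge1$ from the induction hypothesis. In that form the assertion is trivial for $N=0$. Put
$$q_j=\frac N{2(k-j)+N},\qquad\beta_j=\frac{w_j}{q_j}.$$
The function $\tau_j$ is continuous and comparable to $\rho^{2j+1-2\alpha}$, so it is admissible for the pair $(N-1,k-j)$. With constants $a,a'>0$ depending only on $N$ and $k$, we claim that
$$\Gamma_{N,k}(g)\ge\prod_j\Gamma_{N-1,k-j}(\tau_j)\ge a\prod_j\Big(\int\tau_j^{q_j}\Big)^{\beta_j}\ge a\Big(\int\prod_j\tau_j^{w_j/\beta}\Big)^\beta\ge a'\Big(\int e^\varepsilon g^q\Big)^\beta .$$

For the first step, filter the polynomials by their degree in $t$. The Gram determinant is the product of the Gram determinants of the successive quotient norms. The squared quotient norm of $p(x)t^j$ is at least $\int p^2\tau_j\,dx$. The second step is the induction hypothesis. The third is Hölder's inequality, since $\sum\beta_j=\beta$ by (3). The fourth is Lemma 2.

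For $g=g_0$ all four steps are equalities. In the first, the minimizer on each line is a constant multiple of $\rho^j\pi_j(t/\rho)$, which has total degree $j$. In the second and third, every $\tau_j^{q_j}$ is proportional to $\rho^{-N}$. In the fourth, $\varepsilon=0$ and equality follows from (3). Dividing the two chains proves the lemma. ∎

*Proof of Proposition 1.* Take $N=n-1$ and $g(y)=e^{-(2k+n)\psi(1,y)}$. Then $g^q=e^{-n\psi(1,y)}$ does not depend on $k$. Let $K=\Omega_\psi\cap\mathbb R^n$. Integration along rays gives
$$\frac{\Gamma_{N,k}(g)}{\Gamma_{N,k}(g_0)}=\frac{\Gamma_k(K)}{\Gamma_k(B)},\qquad\frac{\int g^q}{\int g_0^q}=\int e^{-n\psi}d\sigma .$$
The comparison of norms in (E2) gives $\Gamma_k(K)\le e^{o(kN_k)}\Gamma_k(\Omega_\psi)$. Since $\beta\sim2kN_k/n$, it follows from (E2) and Lemma 1 that
$$\limsup_{k\to\infty}\frac1\beta\log\frac{\Gamma_k(K)}{\Gamma_k(B)}\le\frac{nI_n}2-nE(\psi).$$
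By (5), $\lim_k\varepsilon(x)\ge J(x)/2$ for each $x$. Let $\mu$ be the $x$-marginal of the probability density proportional to $g^q$. Lemma 3, Jensen's inequality and Fatou's lemma now give
$$\operatorname{Def}(\psi)\ge\frac12\int J(x)\,d\mu(x). \tag{6}$$
This proves (a).

For (b), extend $f$ homogeneously with degree $-n$ and restrict it to the chart. The functions $f_j(y)=e^{-n\psi_j(1,y)}$ converge to $f$ in $L^1(\mathbb R^N)$ and are at least $(1+|y|^2)^{-n/2}$. By (6), after passing to a subsequence, almost every $x$ satisfies both $J_j(x)\to0$ and $f_j(x,\cdot)\to f(x,\cdot)$ in $L^1(\mathbb R)$.

Fix such an $x$. The transport maps $T_j$ converge pointwise to the increasing homeomorphism $T$ attached to $f(x,\cdot)$. If $a_j$ and $a_j'$ are the mean slopes of $T_j$ on the two halves of $[s,t]$, then
$$\gamma_j(s,t)\ge\log\frac{a_j+a_j'}{2\sqrt{a_ja_j'}} .$$
By Fatou's lemma, $T$ has equal mean slopes on the two halves of almost every interval. So $T$ is affine, and $f(x,t)^{-2/n}$ is a quadratic polynomial in $t$.

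Thus the locally bounded function $f^{-2/n}$ has zero third derivative in the direction $t$, as a distribution. Since $\operatorname{Def}$ is rotation invariant, the same holds in every direction of $\mathbb R^N$. Hence $f^{-2/n}$ is a polynomial of degree at most two. Its homogenization $\chi$ is non-negative, and it is definite because $\chi^{-n/2}$ is integrable on $S$. ∎

## 5. The loss caused by entropy

Let $\nu$ be a probability measure on $S$ with finite entropy $H=\int\log(d\nu/d\sigma)\,d\nu$. Then $H\ge0$, and we have Gibbs' inequality
$$\int\varphi\,d\nu\le H+\log\int e^\varphi\,d\sigma . \tag{7}$$
Call $\nu$ *balanced* if $\int\log|Ax|\,d\nu\ge-1$ for every $A\in\mathrm{SL}_n(\mathbb R)$.

Proposition 1 and (7) give $E(\psi)-\int\psi\,d\nu\le H/n+I_n/2$. For balanced measures the coefficient of $H$ can be lowered.

**Proposition 2.** *Let $\nu$ be balanced, let $G$ be as in* (E1), *and let $\eta>0$. Then*
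$$E(\psi_G)-\int\psi_G\,d\nu\le\Big(\frac1{n+1}+\eta\Big)H+C_\eta,$$
*where $C_\eta$ depends only on $n$ and $\eta$.*

The number $n+1$ comes from (E3) with $k=1$, which is an inequality between complex integrals. We first transfer it to real integrals in a fixed degree. We use the standard fact that a real log canonical threshold is at least the complex one, applied to a high fibre power.

**Lemma 4.** *Let $k\ge1$ and $\eta>0$. For each real invertible $N_k\times N_k$ matrix $P$ with operator norm $\|P\|\le1$, there is $A\in\mathrm{SL}_n(\mathbb R)$ such that*
$$\int_S|Ax|\,|P(x)|^{-(n+1)/k}\,d\sigma\le C_{k,\eta}\,|\det P|^{-(1+\eta)(n+1)/(kN_k)} .$$

*Proof.* For an $n$-tuple $Z=(z_1,\dots,z_n)$ of unit vectors, put
$$\Phi_P(Z)=|\det Z|\prod_i|P(z_i)|^{-(n+1)/k}.$$
Let $a=n(n+1)/(kN_k)$. If $\psi=\frac1k\log|P(z)|$, then
$$\Gamma_1(\Omega_\psi)=\frac1{n!}\int_{\Omega_\psi^n}|\det Z|^2=c\int_{S_{\mathbb C}^n}\Phi_P^2 .$$
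So (E3) and (E4) give $\int_{S_{\mathbb C}^n}\Phi_P^2\le C_k|\det P|^{-2a}$ for every invertible complex $P$.

Fix an integer $r\ge1$. On the variety $X=\mathrm{Mat}_{N_k}\times(\mathbb P^{n-1})^{nr}$ consider the function
$$W=|\det P|^{ar}\,\Phi_P(Z_1)\cdots\Phi_P(Z_r).$$
We have just shown that $W^2$ is locally integrable on $X(\mathbb C)$.

It follows that $W$ is locally integrable on $X(\mathbb R)$. Indeed, take a log resolution over $\mathbb R$ of the ideals which occur in $W$. In local coordinates, the pull-back of $W$ times the modulus of the Jacobian is comparable to a monomial $\prod|u_i|^{e_i}$. Square integrability over $\mathbb C$ means that every $e_i>-1$. At a real point the coordinates can be chosen to be real or to occur in conjugate pairs, and then the same inequalities give integrability over $\mathbb R$.

Put $\Theta(P)=\int\Phi_P\,d\sigma^{\otimes n}$ for real $P$. We conclude that
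$$\int_{\|P\|\le2}|\det P|^{ar}\,\Theta(P)^r\,dP<\infty .$$
If $\|P\|\le1$, the least singular value of $P$ is at least $|\det P|$. So on the ball $\|P'-P\|\le\frac12|\det P|$ we have $\Theta(P')\ge c_k\Theta(P)$ and $|\det P'|\ge c_k|\det P|$. Integrating over this ball gives
$$\Theta(P)\le C_{k,r}|\det P|^{-a-N_k^2/r}.$$
Choose $r$ so that $N_k^2/r\le\eta a$.

Let $\mu=|P(x)|^{-(n+1)/k}\sigma$. It remains to find $A\in\mathrm{SL}_n(\mathbb R)$ with
$$\Big(\int|Ax|\,d\mu\Big)^n\le C\int|\det Z|\,d\mu^{\otimes n}=C\,\Theta(P).$$
Apply John's theorem to the norm $\xi\mapsto\int|\xi\cdot x|\,d\mu$. It gives a matrix $A_0$ of positive determinant with $\int|\xi\cdot A_0x|\,d\mu\asymp|\xi|$ for all $\xi$. Then $\int|A_0x|\,d\mu\le C$. Also, the distance from $A_0x$ to any proper subspace has integral at least $c$. Integrating one column at a time gives $\int|\det(A_0Z)|\,d\mu^{\otimes n}\ge c$. So we may take $A=(\det A_0)^{-1/n}A_0$. ∎

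**Lemma 5.** (a) *Let $\psi\in\mathcal P$ and $0<r\le1$. Let $\psi^r(z)$ be the maximum of $\psi$ on the polydisc of radius $r$ about $z$. Then*
$$\int_{[-3,3]^n}(\psi^r-\psi)\,dx\le C\sqrt r .$$

(b) *Let $\psi=\frac1m\log\max_i|G_i|$ for finitely many forms of degree $m$, and suppose that $\max_{S_{\mathbb C}}\psi=0$. Then $\int e^{-\psi/2}d\sigma\le C$.*

*Proof.* (a) Let $v\not\equiv-\infty$ be subharmonic on $\mathbb C$, with $v\le\log^+|z|+\text{const}$. Its Riesz measure $\mu$ has mass at most one, and the Riesz representation gives
$$\max_{|\zeta|\le r}v(t+\zeta)-v(t)\le\int\log\Big(1+\frac r{|t-a|}\Big)d\mu(a)\le\int\sqrt{\frac r{|t-a|}}\,d\mu(a).$$
The integral of the right side over $-3\le t\le3$ is at most $C\sqrt r$. Apply this, in the $j$th variable, to the maximum of $\psi$ over discs in the first $j-1$ variables. Then sum over $j$.

(b) The Remez inequality of Brudnyi and Ganzburg [8] states that
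$$\sup_B|p|\le\Big(\frac{4nb_n}{\operatorname{vol}X}\Big)^m\sup_X|p| \tag{8}$$
for measurable $X\subset B$ and polynomials $p$ of degree at most $m$. By (2), some $G_i$ has $\sup_B|G_i|\ge2^{-m/2}$. Hence $\sigma\{\psi<\log t\}\le Ct$ for all $t>0$, and (b) follows. ∎

*Proof of Proposition 2.* Let $\psi(z)=\max(\psi_G(z),\psi_G(\bar z))$. This agrees with $\psi_G$ on $S$ and has at least the same energy, so it suffices to treat $\psi$. Add a constant so that $\max_{S_{\mathbb C}}\psi=0$, and put
$$u=-E(\psi)\ge0,\qquad v=-\int\psi\,d\nu .$$
We must bound $v-u$, so we may assume $u\le v$. Lemma 5(b) and (7) then give $u\le v\le2H+C$.

Following Demailly [9], we approximate $\psi$ using an orthonormal basis of the forms of degree $k$ in $L^2(\Omega_\psi)$. Since $\Omega_\psi$ is invariant under conjugation, the coefficient matrix $P$ of this basis can be chosen real. Since $\Omega_\psi\supset B_{\mathbb C}$, we have $\|P\|\le C_k$. By (E3),
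$$|\det P|=\Gamma_k(\Omega_\psi)^{-1/2}\ge c_ke^{-(k+n)N_ku}.$$
Apply Lemma 4 to $P/C_k$, and apply (7) to the logarithm of its integrand. As $\nu$ is balanced, we obtain
$$-\frac{n+1}k\int\log|P(x)|\,d\nu\le H+(1+\eta)(n+1)\frac{k+n}k\,u+C_{k,\eta}. \tag{9}$$

Next, the function $\Psi(z)=|P(z)|e^{-(k+n)\psi(z)}$ is homogeneous of degree $-n$. Orthonormality and polar coordinates give $\int_{1/2\le|z|\le3}\Psi^2\le C_k$. For real $x$ with $1\le|x|\le2$, and for $r\le1/(2n)$, the mean value inequality therefore gives
$$|P(x)|\le C_kr^{-n}e^{(k+n)\psi^r(x)}.$$
By Lemma 5(a), $\psi^r\le\psi+1$ outside a subset of this real shell of measure at most $C\sqrt r$. Outside that subset $\Psi\le C_kr^{-n}$. It follows that $\int\Psi^{1/(4n)}d\sigma\le C_k$, and (7) gives
$$\int\log|P(x)|\,d\nu+(k+n)v\le4nH+C_k . \tag{10}$$

Combining (9) and (10), we get
$$v\le\Big(\frac1{n+1}+\frac{4n}k\Big)H+(1+\eta)u+C_{k,\eta}.$$
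Now use $\eta u\le2\eta H+C\eta$, choose $k\ge4n/\eta$, and replace $\eta$ by $\eta/3$. ∎

## 6. Proofs of the theorems

### The upper bound in Theorem 2

Let $F$ be nonsingular of degree $d>n^2$. At a zero of $F$ on $S$, one of $\operatorname{Re}F$ and $\operatorname{Im}F$ has non-zero gradient. So $|F|^{-\theta}$ is integrable on $S$ for every $0<\theta<1$. Define
$$Z=\int|F|^{-n/d}d\sigma=\frac{V_F}{b_n},\qquad d\nu=\frac{|F|^{-n/d}}Z\,d\sigma .$$
The measure $\nu$ is the distribution of the direction of a uniformly chosen point of $K_F$. Its entropy is finite, and equals
$$H=1-\log Z+\frac n{V_F}\int_{K_F}\log|x|\,dx . \tag{11}$$
Replacing $K_F$ by $AK_F$, with $A\in\mathrm{SL}_n(\mathbb R)$, adds $n\int\log|Ax|\,d\nu$ to $H$. Choose $F$ in its $\mathrm{SL}_n(\mathbb R)$-orbit so that $H$ is within $1$ of its infimum. Then $\nu$ is balanced.

Put
$$\psi=\psi_{\nabla F},\qquad R=\int\log\frac{\max_i|\partial_iF|}{|F|}\,d\nu .$$
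By the definition of $\nu$,
$$n(d-1)\int\psi\,d\nu=nR-d(H+\log Z). \tag{12}$$
On almost every line parallel to the $i$th axis, $\partial_iF/F$ is a sum of at most $d$ terms $1/(t-a)$. By Fubini's theorem and homogeneity, $\int|\partial_iF/F|^\theta d\sigma\le C_\theta d$ for $0<\theta<1$. So (7) gives
$$R\le(1+\eta)H+C_\eta\log d . \tag{13}$$

Now consider
$$Y=H+\frac{nI_n}2-nE(\psi)+n\int\psi\,d\nu .$$
If $\nu'$ is the probability measure proportional to $e^{-n\psi}\sigma$, then
$$Y=\operatorname{Def}(\psi)+\int\log\frac{d\nu}{d\nu'}\,d\nu . \tag{14}$$
Both terms are non-negative, the first by Proposition 1 and the second by Jensen's inequality. Moreover, Proposition 2 gives
$$Y\ge\Big(\frac1{n+1}-\eta\Big)H-C_\eta . \tag{15}$$

By (1) and (E1),
$$d\log Q(F)=d\log(b_nZ)+n(d-1)\Big(E(\psi)+\frac12\sum_{j=2}^n\frac1j\Big)+O(\log d).$$
Substituting the definition of $Y$, and then (12), we find
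$$d\log\frac{Q(F)}{L_n}=nR-H-(d-1)Y+O(\log d).$$
Take $\eta=1/(n(n+1)^2)$. Then (13) and (15) give
$$nR-H-n^2Y\le\Big(n(n+1)\eta-\frac1{n+1}\Big)H+C\log d=C\log d .$$
Therefore
$$d\log\frac{Q(F)}{L_n}+(d-1-n^2)\,Y\le C\log d . \tag{16}$$
Since $Y\ge0$, this proves the upper bound.

### The lower bound in Theorem 2

Choose $s\le Cd^{2n}$ linear forms $\ell_i$ of the type $(\xi+i\eta)\cdot z$, with $\xi,\eta$ orthonormal, such that
$$\lambda(z):=\max_i|\ell_i(z)|\ge(1-1/d)\|z\|_L .$$
Let $a_1,\dots,a_s$ be independent and uniformly distributed in $B_{\mathbb C}$, and put
$$F(z)=\sum_i\ell_i(z)^{d-1}(a_i\cdot z).$$
On $B$ we have $|F|\le s$, so $V_F\ge s^{-n/d}b_n$.

Fix $z\in S_{\mathbb C}$ and an index $i$ with $|\ell_i(z)|=\lambda(z)$. The gradient $\nabla F(z)$ is an affine function of $a_i$, whose linear part has determinant $d\,\ell_i(z)^{n(d-1)}$. Hence the event
$$|\nabla F(z)|\le2\delta\lambda(z)^{d-1}$$
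has probability at most $(2\delta)^{2n}$.

Within distance $1/d$ of $z$, the function $\lambda^{d-1}$ changes by a bounded factor, and the Hessian of $F$ has norm at most $Csd^2\lambda(z)^{d-1}$. Take a net in $\mathbb P^{n-1}(\mathbb C)$ with mesh $r=\delta/(Csd^2)$ and $O(r^{-(2n-2)})$ points. The probability that the event occurs at some point of the net is $O(\delta^2(sd^2)^{2n-2})$. This is less than one if $\delta=d^{-C'}$, with $C'$ large in terms of $n$.

So there is a choice of the $a_i$ for which
$$|\nabla F(z)|\ge c\,d^{-C'}\|z\|_L^{d-1}\qquad\text{for all }z\in\mathbb C^n .$$
This form is nonsingular. By Lemma 1 and the monotonicity of the energy,
$$E(\psi_{\nabla F})\ge\frac{I_n}2-O\Big(\frac{\log d}d\Big).$$
Now (1) and (E1) give $\log Q(F)\ge\log L_n-O(d^{-1}\log d)$.

### Nearly extremal forms

Suppose that $Q(F_j)\to L_n$ and that the degrees tend to infinity. Normalize $F_j$ so that $Z_j=1$ and $\nu_j$ is balanced. By (16), $Y_j\to0$. By (15), the entropies $H_j$ are bounded, so the densities of the $\nu_j$ are uniformly integrable. By (14) and Pinsker's inequality, $\operatorname{Def}(\psi_j)\to0$ and $\nu_j-\nu_j'\to0$ in total variation. So the densities of the $\nu'_j$ are also uniformly integrable.

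Add a constant to $\psi_j$ so that $\max_{S_{\mathbb C}}\psi_j=0$. This changes neither $\operatorname{Def}(\psi_j)$ nor $\nu_j'$. By Lemma 5, the $\psi_j$ are bounded in $L^1([-3,3]^n)$, and
$$\int_{[-2,2]^n}|\psi_j(x+y)-\psi_j(x)|\,dx\le C\sqrt{|y|}\qquad(|y|\le1).$$
By the Kolmogorov–Riesz theorem and homogeneity, a subsequence converges almost everywhere on $S$ to a finite limit.

Along this subsequence the integrals $\int e^{-n\psi_j}d\sigma$ are bounded. Otherwise the densities of the $\nu_j'$ would have a subsequence tending to zero almost everywhere, contrary to uniform integrability. Hence $e^{-n\psi_j}$ converges in $L^1(\sigma)$. Proposition 1(b) now shows that
$$|F_j|^{-n/d_j}\longrightarrow\chi^{-n/2}\quad\text{in }L^1(\sigma)$$
for some positive definite quadratic form $\chi$.

The $L^1$ distance here, multiplied by $b_n$, is the volume of the symmetric difference of $K_{F_j}$ and the ellipsoid $\{\chi\le1\}$. The argument applies to every subsequence, so Theorem 2 is proved. ∎

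### Proof of Theorem 1

An integer form with $D_F\ne0$ has $|D_F|\ge1$. So $V_F\le Q(F)$, and the first assertion follows from Theorem 2. Let $W_d$ be the supremum of $V_F$ over the nonsingular integer forms of degree $d$.

Let $G$ be a system of degree $m$ as in the definition of $\Lambda_n$. Write $d=km+r$ with $1\le r\le m$, and consider the forms $F=\sum_iG_i^kp_i$ with $\deg p_i=r$. They constitute a linear system without base points. By Bertini's theorem, $D_F$ is a non-zero polynomial in the coefficients of the $p_i$. Its degree is less than $nd^{n-1}$, so it is non-zero for some choice of integer coefficients in $[0,nd^{n-1}]$. For this choice, $|F|\le C_Gd^{n-1}$ on the bounded set $\{\max_i|G_i|\le1\}$. Hence
$$V_F\ge(C_Gd^{n-1})^{-n/d}\operatorname{vol}\{\max_i|G_i|\le1\}.$$
This proves $\liminf W_d\ge\Lambda_n$. The choice $G_i=x_i$ gives $\Lambda_n\ge2^n$.

For the reverse inequality, let $d$ be large, and let $F$ be a nonsingular integer form with $V_F\ge1$. Then $Z\asymp1$. Choose $A\in\mathrm{SL}_n(\mathbb R)$ so that the measure $\nu$ attached to $F'=F\circ A$ is balanced. Since $Q(F')\ge1$, (16) and (15) give $H\le C$. We first show that bounded entropy can also be reached by an integral change of variables.

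The set on which $d\nu/d\sigma\ge\frac12$ has $\nu$-measure at least $\frac12$. By (7), it has $\sigma$-measure at least $c$. On this set $|F'|\le C^d$. So (8), (2) and Cauchy's estimates give $|\nabla F'(x)|\le C^d|x|^{d-1}$ for all $x$.

Take a reduced basis of the lattice $A^{-1}\mathbb Z^n$, with $|v_1|\le\dots\le|v_n|$ and $\prod|v_i|\le C$. The numbers $\nabla F'(v_1)\cdot v_i$ are integers, and they are not all zero because $F'$ is nonsingular. Therefore
$$1\le C^d|v_1|^{d-1}|v_n|\le C^{d+1}|v_1|^{d-n}.$$
Thus $|v_1|\ge c$, and so $|v_i|\le C$ for every $i$. Replace $F$ by the equivalent integer form $F'(\sum x_iv_i)$. By (11), its entropy is still bounded.

Now apply (7), (12) and (13) to this form; none of them requires a balanced measure. With $\psi=\psi_{\nabla F}$, they give
$$\log\int e^{-n\psi}d\sigma\ge-n\int\psi\,d\nu-H\ge\log Z-O\Big(\frac{\log d}d\Big).$$
The partial derivatives of $F$ form one of the systems in the definition of $\Lambda_n$, so the left side is at most $\log(\Lambda_n/b_n)$. Hence $\limsup W_d\le\Lambda_n$. ∎

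## 7. Related questions

Theorem 2 identifies the extremal regions only in the limit. For binary forms it gives the value $2\pi$ predicted by Bean, but it does not address his assertions about the extremal form in each degree or about monotonicity. Theorem 1 leaves open the value of $\Lambda_n$, and whether $\Lambda_n<L_n$.

The restriction $d>n^2$ enters only when (13) is compared with (15). The volume $V_F$ of a nonsingular form is finite as soon as $d>n$, and for $n=2$ Bean's theorem covers this whole range. Our argument does not reach that far, but we expect the following.

**Conjecture.** *The number $M_{n,d}$ is finite whenever $d>n$.*
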